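# Lebesgue constants of equivariant Szegő kernels and $L^p$ convergence of isotypical expansions under Hamiltonian actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact connected Lie group $G$ act on a polarized projective manifold, with nowhere vanishing moment map. We study the isotypical decomposition of the associated Hardy space in the $L^p$ norms. We bound the $L^1$ norms of the equivariant Szegő kernels uniformly in the weight, with no transversality hypothesis. The bound is sharp where the action is free, and it is $O(1)$ along every ladder. We then characterize geometrically the actions for which these norms are bounded over all weights, and show that they are exactly the actions for which polyhedral partial sums converge in $H^p$, $p\neq2$. Finally, partial sums ordered by the Casimir operator converge in $H^p$ if and only if the moment image lies in the cone over one coadjoint orbit.

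## 1 Introduction

A Hamiltonian action that lifts to a positive line bundle splits the associated Hardy space into isotypical components. In [GP], Galasso and Paoletti ask how this splitting reflects the geometry of the action. They answer, for $G=U(2)$, with local expansions of the projector kernels along a ray of weights.

We address two global forms of the question, for all compact connected groups. How large are the projectors as operators? Does the isotypical expansion of a function converge in any $L^p$ norm other than that of $L^2$?

For the structure circle action, convergence is the theorem of M. Riesz. For a semisimple group acting on $L^p(G)$, both answers are unfavourable: the projectors have norm $\asymp\dim V_\lambda$ on $L^\infty(G)$, and polyhedral partial sums diverge for every $p\ne2$ [ST]. On Hardy spaces, we shall see that the answers are decided by the moment map.

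Let $M$ be a connected complex projective manifold of dimension $d$, and $(A,h)$ a positive line bundle on it. Let $X\subset A^\vee$ be the unit circle bundle, with volume form $dV_X$ and structure generator $\partial_\theta$, normalized as in [GP]. Let $H(X)=\bigoplus_{l\ge0}H(X)_l$ be the Hardy space, and $\Pi=\sum_l\Pi_l$ the Szegő projector.

Suppose that a compact connected Lie group $G$ acts holomorphically on $(M,A)$, preserving $h$. Its moment map $\Phi:M\to\mathfrak g^\vee\cong\mathfrak g$ is defined by
$$\xi_X=\xi_M^\sharp-\Phi_\xi\,\partial_\theta,\qquad \Phi_\xi:=\langle\Phi,\xi\rangle ,$$
where $\sharp$ denotes the horizontal lift. We also regard $\Phi$ as a function on $X$. Our only standing assumption is $0\notin\Phi(M)$.

Fix a maximal torus $T$, a closed Weyl chamber $\mathfrak t_+$, and the positive roots $R_+$, with half-sum $\rho$. For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible representation of highest weight $\lambda$, and $d_\lambda$ its dimension. Let $\Pi_\lambda$ be the orthogonal projector onto the $V_\lambda$-isotypical component of $H(X)$, which is finite dimensional.

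**Definition 1.1.** The *Lebesgue constant* of $\lambda$ is
$$\mathcal L(\lambda):=\max_{x\in X}\int_X|\Pi_\lambda(y,x)|\,dV_X(y).$$
It is the norm of $\Pi_\lambda$ on $L^1(X)$ and on $L^\infty(X)$, and it bounds the norm on every $L^p(X)$. We also set
$$\Lambda(\lambda):=\prod_{\alpha\in R_+}\min\left\{\langle\lambda+\rho,\alpha^\vee\rangle,\ \frac{|\lambda+\rho|}{\langle\lambda+\rho,\alpha^\vee\rangle}\right\}.$$

**Theorem 1.1.**

1. There is $C>0$ such that $\mathcal L(\lambda)\le C\Lambda(\lambda)$ for every $\lambda$.
2. Let $X'\subseteq X$ be a compact invariant set on which $G$ acts freely. There is $c>0$ such that $\mathcal L(\lambda)\ge c\Lambda(\lambda)$ for all large $\lambda$ with $\lambda+\rho\in\mathbb R_+\Phi(X')$.

Along a ladder $\lambda_0+k\nu$, each $\langle\lambda+\rho,\alpha^\vee\rangle$ is either constant or of order $k$. This gives the following.

**Corollary 1.1.** Along every ladder, including those parallel to a wall, the projectors $\Pi_{\lambda_0+k\nu}$ are bounded on $L^p(X)$, uniformly in $k$ and in $1\le p\le\infty$.

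We turn to convergence. Let $H^p(X)$ be the closure in $L^p(X)$ of the finite sums of isotypical vectors. For a set of weights $B$, put $S_B:=\sum_{\lambda\in B}\Pi_\lambda$.

Let $\alpha_1,\dots,\alpha_r$ be the simple roots. As coordinates on $\mathfrak t$ we use $\lambda_i:=\langle\lambda,\alpha_i^\vee\rangle$ together with linear coordinates on the centre. A *box* is a product of bounded intervals in these coordinates. A sequence of sets is *exhausting* if each dominant weight lies in all but finitely many of them.

**Theorem 1.2.** The following conditions are equivalent.

- **(a)** Every $m\in M$ is fixed by the commutator subgroup of the stabilizer $G_{\Phi(m)}$.
- **(b)** $\sup_\lambda\mathcal L(\lambda)<\infty$.
- **(c)** For each $1<p<\infty$, every Fourier multiplier $\mathsf m$ of $L^p(T)$ defines a bounded operator $\sum_\lambda\mathsf m(\lambda)\Pi_\lambda$ on $H^p(X)$, of norm at most $C_p$ times the multiplier norm.
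- **(d)** For some $p\in(1,\infty)\setminus\{2\}$, we have $S_{B_j}f\to f$ for every $f\in H^p(X)$ and every exhausting sequence of boxes $B_j$.

By (c), condition (a) gives convergence along any exhausting sequence of convex polytopes with a bounded number of faces. It also gives the Marcinkiewicz multiplier theorem for the isotypical decomposition. For $G=U(2)$, condition (a) says that $SU(2)$ fixes every point where $\Phi$ is scalar.

Ladders with regular direction, such as those of [GP], need no condition at all.

**Theorem 1.3.** Let $\lambda_0$ be a weight, let $\nu\neq0$ be a weight in the interior of $\mathfrak t_+$, and let $1<p<\infty$. For every $f\in L^p(X)$, the series $\sum_{k\ge0}\Pi_{\lambda_0+k\nu}f$ converges in $L^p(X)$, non-dominant weights being omitted. In particular, the ladder projector is bounded on $L^p(X)$.

The other natural way to sum the expansion is by the eigenvalues of the Casimir operator. Put $S_R:=\sum_{|\lambda+\rho|\le R}\Pi_\lambda$.

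**Theorem 1.4.** Let $p\in(1,\infty)\setminus\{2\}$. Then $S_Rf\to f$ for every $f\in H^p(X)$ if and only if $\Phi(M)$ is contained in the cone over a single coadjoint orbit.

Two questions are left open: the exact order of $\mathcal L(\lambda)$ for non-free actions violating (a), and the exact order of the norm of $\Pi_\lambda$ on $L^p$ for intermediate $p$.

We close with the relation to earlier work. The study of ladders in this setting goes back to [GS2]. Local expansions along them were obtained under transversality assumptions in [P1] for tori, in [GP] for $U(2)$, and in [P2] for general $G$. For invariant kernels, see [MZ] at regular values and [G] near a singular point. These works concern pointwise asymptotics, and I am not aware of earlier results on the questions above for Hamiltonian actions.

Several tools are borrowed.

- We resolve the identity of $V_\lambda$ by coherent states [Pe]. Summed over $\lambda$, this is the measurement used by Keyl [Ke].
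- The operators $U_t$ of §4 quantize the Thimm torus action [GS3]. Their boundedness is analogous to that of Fourier integral operators on Smith's Hardy space [Sm].
- The passage to multipliers is transference [CW].
- The divergence proofs reduce to Fefferman's theorem [F] by transplantation, in the spirit of [KST].

## 2 Examples

In both examples $G=U(2)$ and $\lambda=(\lambda',\lambda'')$.

### 2.1 Example 1

Let $G$ act diagonally on $X=S^7\subset\mathbb C^2\oplus\mathbb C^2$, as in §2.1 of [GP]. The action is free wherever the two vectors are independent. For fixed $\epsilon>0$ and large $\lambda$ with $\lambda''\ge\epsilon\lambda'>0$, Theorem 1.1 gives
$$\mathcal L(\lambda)\asymp\min\{d_\lambda,\ |\lambda|/d_\lambda\},\qquad d_\lambda=\lambda'-\lambda''+1 .$$
Thus $\mathcal L$ is bounded on each ladder, and reaches the order $|\lambda|^{1/2}$ when $d_\lambda\asymp|\lambda|^{1/2}$. All the conditions of Theorem 1.2 fail.

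### 2.2 Example 2

Let $M=\mathbb P^1\times\mathbb P^1$ and $A=\mathcal O(a,b)$. The gap between the eigenvalues of $\Phi$ ranges over $[\,|a-b|,a+b\,]$, and $SU(2)$ has no fixed point. Hence the conditions of Theorem 1.2 hold exactly when $a\ne b$. By Theorem 1.4, convergence of the sums $S_R$ fails for all $a,b$ and all $p\neq2$.

## 3 Proof of Theorem 1.1

### 3.1 Preliminaries

A finite cover of $G$ is the product of a torus and a simply connected semisimple group $K$. Haar measures have mass one.

Put $D:=-i\partial_\theta$ and, for $\xi\in\mathfrak g_{\mathbb C}$,
$$\hat\xi:=i\xi_X=i\xi_M^\sharp+\Phi_\xi D.$$
Thus $\exp\xi$ acts on functions by $e^{i\hat\xi}$.

Let $u\in H(X)_l$ be a highest weight vector of weight $\lambda$. Its horizontal derivatives vanish at a maximum point $y$ of $|u|$. Applying $\hat\xi$ with $\xi$ in the Borel subalgebra gives
$$l\,\Phi(y)=\lambda.\tag{1}$$
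In particular, $|\lambda|\asymp l$ whenever $V_\lambda$ occurs in $H(X)_l$.

#### 3.1.1 Wave packets

Let $\delta$ be the Carnot–Carathéodory distance of the connection on $X$. It is $G$-invariant, and its small balls of radius $s$ have volume $\asymp s^{2d+2}$. The flow of $\xi\in\mathfrak g$ consists of a horizontal motion of constant speed and a rotation of constant speed. Therefore
$$\delta(\exp\xi\cdot x,x)\lesssim|\xi_M(x)|+|\Phi_\xi(x)|^{1/2},\tag{2}$$
and the two sides are comparable for small $\xi$.

Fix $\chi\in C_c^\infty(0,\infty)$ with $\chi\ge0$ and $\chi=1$ on a sufficiently large interval around $1$. For $k\ge1$ put
$$V_k:=\sum_l\chi(l/k)\Pi_l,\qquad e_x:=k^{-d-1}V_k(\cdot,x),\qquad w_x:=1+\sqrt k\,\delta(\cdot,x).$$

Let $Z$ be a horizontal vector field and $a\in\{0,1\}$. The description of $\Pi$ in [BS] gives the standard estimate
$$|Z^aD^b\Pi(e^{-1/k}y,x)|\lesssim\big(k^{-1}+\delta(y,x)^2\big)^{-d-1-b-a/2}.$$
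Write $\chi(s)=s^Ne^{-s}\chi_N(s)$. Then $V_k$ is the convolution in $\theta$ of $k^{-N}D^N\Pi(e^{-1/k}y,x)$ with a kernel that is $O(k(1+k|\theta|)^{-N'})$ for all $N'$. Hence, for every $N$,
$$|Z^aD^bV_k(\cdot,x)|\lesssim k^{d+1+b+a/2}\,w_x^{-N}.\tag{3}$$

**Definition 3.1.** A *packet at $(x,k)$* is a function $f\in\bigoplus_{l/k\in\operatorname{supp}\chi}H(X)_l$ with $|f|\le C_Nw_x^{-N}$ for all $N$. The constants $C_N$ are understood to be uniform in all parameters.

By (3), $e_x$ is a packet. Any packet satisfies $\|f\|_1\lesssim k^{-d-1}$ and $\|f\|_2^2\lesssim k^{-d-1}$.

**Lemma 3.1.** Let $f$ be a packet at $(x,k)$. Then $Df$ is $k$ times a packet, and $(\hat\xi-\Phi_\xi(x)D)f$ is $\sqrt k\,|\xi_M(x)|+|\xi|$ times a packet.

*Proof.* Reproduce $f$ by an operator $V_k$ built from a wider cutoff. By (3), $|Zf|\lesssim\sqrt k\,w_x^{-N}$ and $|Df|\lesssim k\,w_x^{-N}$. With $\delta=\delta(y,x)$, we have
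$$|\xi_M(y)|\lesssim|\xi_M(x)|+|\xi|\delta,\qquad|\Phi_\xi(y)-\Phi_\xi(x)|\lesssim|\xi_M(x)|\delta+|\xi|\delta^2.$$
This gives the size bounds, and both operators preserve each $H(X)_l$. ∎

We shall also use the scaling limit of [BSZ]. In Heisenberg coordinates at $x$,
$$(\pi/l)^d\,\Pi_l\big(x+(\theta/l,v/\sqrt l),x\big)\longrightarrow e^{i\theta-|v|^2/2},\tag{4}$$
uniformly in $x$ and for bounded $(\theta,v)$.

#### 3.1.2 Coherent states

Let $v_\lambda\in V_\lambda$ be a unit highest weight vector, and put
$$p_\lambda:=d_\lambda\int_G\overline{\langle gv_\lambda,v_\lambda\rangle}\,g\,dg.$$
By Schur orthogonality, $p_\lambda$ is the orthogonal projector onto the highest weight vectors of weight $\lambda$, and on $H(X)$ we have
$$\Pi_\lambda=d_\lambda\int_Gh\,p_\lambda\,h^{-1}\,dh.\tag{5}$$

Let $\omega_i$ be the fundamental weights of $K$, and $\Delta_i(g):=\langle gv_{\omega_i},v_{\omega_i}\rangle$. Then $\langle gv_\lambda,v_\lambda\rangle=\prod_i\Delta_i(g)^{\lambda_i}$ on $K$. For $t\in[0,\infty)^r$ put
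$$\mathfrak d(t):=\prod_{\alpha\in R_+}\frac{\langle\sum t_i\omega_i+\rho,\alpha\rangle}{\langle\rho,\alpha\rangle},\qquad E_t(g):=\sum_it_i\big(1-|\Delta_i(g)|^2\big).$$
For integral $t$, Schur orthogonality gives $\int_K\prod|\Delta_i|^{2t_i}=1/\mathfrak d(t)$. Consequently,
$$\|p_\lambda\|_{L^1\to L^1}\le\mathfrak d(\lambda_i)/\mathfrak d(\lfloor\lambda_i/2\rfloor)\le2^{|R_+|}.\tag{6}$$

**Lemma 3.2.** For large $N$, uniformly in $t$,
$$\int_Ke^{-E_t}\asymp\int_K(1+E_t)^{-N}\asymp1/\mathfrak d(t).$$

*Proof.* The lower bounds follow from $\prod|\Delta_i|^{2\lceil t_i\rceil}\le e^{-E_t}$. For $s\ge1$, on the set $\{E_t\le s\}$ we have $\prod|\Delta_i|^{2\lfloor t_i/2s\rfloor}\ge e^{-r}$. This set therefore has measure $\lesssim s^{|R_+|}/\mathfrak d(t)$, which gives the upper bounds. ∎

**Lemma 3.3.** Let $k\asymp1+|\lambda|$, and let $\eta$ be $\lambda$ or $\lambda+\rho$. For every line $\ell\subset\mathfrak g$ through $0$, large $N$ and fixed $C$,
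$$d_\lambda\int_G\Big(1+\frac{\operatorname{dist}(\mathrm{Ad}_h\eta,\ell)}{\sqrt k}\Big)^{-N}dh\ \lesssim\ \Lambda(\lambda)\ \lesssim\ d_\lambda\int_Ge^{-C|\mathrm{Ad}_h\eta-\eta|^2/k}\,dh.$$

*Proof.* We have
$$|\mathrm{Ad}_h\eta-\eta|^2=2\sum_{i,j}\eta_i\eta_j\big(\langle\omega_i,\omega_j\rangle-\langle\mathrm{Ad}_h\omega_i,\omega_j\rangle\big),$$
and every term is nonnegative. Keeping the diagonal terms for a lower bound, and using the triangle inequality for an upper bound, we find that this is comparable to $\sum\eta_i^2|\mathrm{Ad}_h\omega_i-\omega_i|^2$.

Moreover $|\mathrm{Ad}_h\omega_i-\omega_i|^2\asymp1-|\Delta_i(h)|^2$, since both are comparable to the squared distance on the same flag manifold. Hence $|\mathrm{Ad}_h\eta-\eta|^2/k\asymp E_t(h)$ with $t_i=\eta_i^2/k$. Weyl's dimension formula gives $d_\lambda/\mathfrak d(t)\asymp\Lambda(\lambda)$, so Lemma 3.2 proves the second inequality.

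For the first, let $\pm\zeta$ be the points of $\ell$ of norm $|\eta|$. On the orbit, the distance to $\ell$ is comparable to the distance to $\{\pm\zeta\}$. The distance to $\pm\zeta$ is at least half the distance to an orbit point nearest to $\pm\zeta$. Now use the invariance of $dh$ and Lemma 3.2. ∎

Finally, let $F$ be a sum of matrix coefficients of an irreducible representation with character $\chi_\lambda$. Averaging $F$ under conjugation gives $F(1)\chi_\lambda/d_\lambda$. By the Weyl formulae, $|W|\,\|\chi_\lambda\|_1$ is the $L^1(T)$ norm of a nonzero trigonometric polynomial with integer coefficients, where $W$ is the Weyl group. Therefore
$$\|F\|_{L^1(G)}\ge|F(1)|/(|W|\,d_\lambda).\tag{7}$$

### 3.2 The proof

*Part 1.* We may assume $\lambda\neq0$. Take $k=1+|\lambda|$, so that $\Pi_\lambda(\cdot,x)=k^{d+1}\Pi_\lambda e_x$.

For $\xi$ in the opposite Borel subalgebra $\mathfrak b^-$, we have $p_\lambda\hat\xi=\langle\lambda,\xi\rangle p_\lambda$. Given $y\in X$, there is a unit vector $\xi\in\mathfrak b^-$ with
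$$\Phi_\xi(y)=0,\qquad|\langle\lambda,\xi\rangle|\gtrsim\operatorname{dist}(\lambda,\mathbb R\Phi(y)),$$
unless this distance is zero. Indeed, for $c\in\mathbb C$ the norm of $(\lambda-c\Phi(y))|_{\mathfrak b^-}$ dominates $|\lambda-(\operatorname{Re}c)\Phi(y)|$.

Apply (6) and Lemma 3.1 to the identity $\langle\lambda,\xi\rangle^Np_\lambda e_y=p_\lambda\hat\xi^Ne_y$. This gives
$$k^{d+1}\|p_\lambda e_y\|_1\lesssim\big(1+\operatorname{dist}(\lambda,\mathbb R\Phi(y))/\sqrt k\big)^{-N}.$$
Since $h^{-1}e_x=e_{h^{-1}x}$, formula (5) yields
$$\|\Pi_\lambda(\cdot,x)\|_1\lesssim d_\lambda\int_G\big(1+\operatorname{dist}(\mathrm{Ad}_h\lambda,\mathbb R\Phi(x))/\sqrt k\big)^{-N}dh.\tag{8}$$
Lemma 3.3 concludes the proof.

*Part 2.* Write $\lambda+\rho=k\Phi(x)$ with $x\in X'$. Put $n=\dim G$ and $\varkappa=k^{d+1-(n+1)/2}$. On $\mathfrak g$ use the coordinates
$$Y=\frac{t\,\Phi(x)}{k|\Phi(x)|^2}+\frac{Y'}{\sqrt k},\qquad Y'\perp\Phi(x).$$
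By freeness, $Y'\mapsto Y'_M(x)$ is injective. Hence $w_x(\exp Y\cdot x)\asymp1+|Y'|+|t|^{1/2}$ for small $Y$, and $w_x(gx)\gtrsim\sqrt k$ for $g$ away from $1$.

It follows from (3) that $\sup_y\int_G|V_k(gx,y)|\,dg\lesssim\varkappa$. Since $V_k\Pi_\lambda=\Pi_\lambda$, inequality (7) gives
$$\frac{\Pi_\lambda(x,x)}{|W|\,d_\lambda}\le\int_G|\Pi_\lambda(gx,x)|\,dg\lesssim\varkappa\,\mathcal L(\lambda).\tag{9}$$

It remains to bound from below
$$\Pi_\lambda(x,x)=d_\lambda\int_G\overline{\chi_\lambda(g)}\,V_k(g^{-1}x,x)\,dg.$$
We may cut the integrand off near $1$, with error $O(k^{-\infty})$. There Kirillov's formula reads
$$j(Y)^{1/2}\chi_\lambda(\exp Y)=d_\lambda\int_Ge^{i\langle\mathrm{Ad}_h(\lambda+\rho),Y\rangle}dh,$$
where $j$ is the Jacobian of $\exp$.

The cut-off functions $j(Y)^{1/2}e_x(\exp(-Y)x)$ form a bounded family of Schwartz functions of $(t,Y')$. Indeed, by Lemma 3.1 each derivative costs at most a factor $1+|t|+|Y'|$. By (4), they converge in Schwartz space, uniformly in $x\in X'$, to
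$$\pi^{-d}\int\chi(u)\,u^de^{u(it-|Y'_M|^2/2)}du.$$
The Fourier transform of this limit, at the point $ku\Phi(x)+\sqrt k\,\xi'$, is $\chi(u)$ times a positive Gaussian in $\xi'$.

We integrate these Fourier transforms over the orbit of $\lambda+\rho$. The two inequalities of Lemma 3.3 control the error and the main term respectively, and give
$$\Pi_\lambda(x,x)\ge(c-o(1))\,d_\lambda\,\varkappa\,\Lambda(\lambda).$$
Together with (9), this proves Part 2. ∎

## 4 Proof of Theorem 1.2 (sufficiency) and of Theorem 1.3

For $t\in T$ put $U_t:=\sum_\lambda t^\lambda\Pi_\lambda$. This is a unitary representation of $T$ commuting with $G$. We shall show that it sends packets to packets.

### 4.1 Preliminaries

**Lemma 4.1.** Assume (a). Let $\alpha\in R_+$, and let $\mathfrak{su}(2)_\alpha$ be the corresponding subalgebra. For unit $\xi\in\mathfrak{su}(2)_\alpha$ and $\Phi(m)\in\mathfrak t_+$,
$$|\xi_M(m)|^2\le C\langle\Phi(m),\alpha^\vee\rangle.\tag{10}$$

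*Proof.* We prove (10) near any point $m_0\in\Phi^{-1}(\mathfrak t_+)$ of any Hamiltonian manifold satisfying (a), by induction on $|R_+|$. Let $L=G_{\Phi(m_0)}$.

Suppose $L\neq G$. For roots outside $L$, the right hand side is bounded below near $m_0$. For roots of $L$, apply the inductive hypothesis to the symplectic cross-section at $m_0$ [GS4]. It is a Hamiltonian $L$-manifold satisfying (a), and it contains all nearby points of $\Phi^{-1}(\mathfrak t_+)$.

Suppose $L=G$, so that $K$ fixes $m_0$. By the equivariant Darboux theorem, we may replace $M$ by a symplectic $K$-module $V^K\oplus V_1$ with its quadratic moment map. This satisfies (a) by homogeneity, so the moment map does not vanish on the unit sphere of $V_1$. The previous case and compactness give (10) on that sphere. Both sides of (10) are quadratic and independent of $V^K$, so (10) holds on the whole module. ∎

For $I\subseteq\{1,\dots,r\}$, let $K_I\subseteq K$ be the semisimple subgroup with simple roots $\alpha_i$, $i\in I$. Let $R_I$ be its set of positive roots, and $\rho_I$ their half-sum. Let $\lambda^I$ be the vector-valued operator giving the highest weight for $TK_I$. For nested sets these operators commute. The full set gives $\lambda$, and $\mu:=\lambda^\emptyset$ is the $T$-weight.

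Let $E_{\pm\alpha}$ denote root operators, normalized so that $E_{-\alpha}=E_\alpha^*$ and $[E_\alpha,E_{-\alpha}]=\langle\mu,\alpha\rangle$.

**Lemma 4.2.** Let $I\subset J$. Write $\lambda^J-\lambda^I=\sum n_j\alpha_j$ and $\Omega=\sum_{\alpha\in R_J\setminus R_I}E_{-\alpha}E_\alpha$. Then $\Omega$ is a function of $(\lambda^I,\lambda^J)$. On the joint spectrum, $n_j\ge0$ and
$$|\lambda^J-\lambda^I|\asymp\sum_{j\in J\setminus I}n_j,\qquad 2\Omega\ge|\lambda^J-\lambda^I|^2+\sum_{j\in J\setminus I}|\alpha_j|^2\,n_j\,\lambda^I_j.$$

*Proof.* Let $\mathfrak n^-$ be spanned by the root spaces of $-(R_J\setminus R_I)$. As a $TK_I$-module, an irreducible $TK_J$-module is a quotient of $U(\mathfrak n^-)$ tensored with its top component. So $\lambda^J-\lambda^I$ is a sum of roots in $R_J\setminus R_I$, which proves the first estimate.

Subtracting the two Casimir operators gives
$$2\Omega=|\lambda^J+\rho_J|^2-|\lambda^I+\rho_J|^2.$$
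Expand, and discard the nonnegative terms coming from $\rho_J$ and from $j\in I$. ∎

For the rest of §4.1, let $x$ be a point with $\Phi(x)\in\mathfrak t_+$ at which (10) holds. Put
$$a_i:=1+k\langle\Phi(x),\alpha_i^\vee\rangle,\qquad\|g\|_a:=\sum_ia_i|1-\Delta_i(g)|\quad(g\in K).$$
Number the simple roots so that $a_1\ge\dots\ge a_r$, and put $I_s=\{s,\dots,r\}$. By (10),
$$k|\xi_M(x)|^2\lesssim a_s|\xi|^2\qquad(\xi\in\mathfrak k_{I_s}).\tag{11}$$

**Lemma 4.3.** For $g\in K$, we have $k\,\delta(gx,x)^2\lesssim\|g\|_a$.

*Proof.* We argue for $g\in K_{I_s}$ by descending induction on $s$. The stabilizer of $v_{\omega_s}$ in $K_{I_s}$ is $K_{I_{s+1}}$. So we can write
$$g=\exp Y\,\exp(\tau\alpha_s^\vee)\,g',\qquad g'\in K_{I_{s+1}},\quad Y\in\mathfrak k_{I_s}\cap\mathfrak t^\perp,\quad|Y|^2+|\tau|\lesssim|1-\Delta_s(g)|.$$
By (2) and (11), each of the first two factors moves $x$ by $O(\sqrt{\|g\|_a/k})$.

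These two factors also have $\|\cdot\|_a\lesssim\|g\|_a$. This is because $\Delta_i=1$ on $K_{I_s}$ for $i<s$, while $a_i\le a_s$ for $i\ge s$, and $\Delta_i(\exp Y)=1+O(|Y|^2)$. Since $|1-\langle u,v\rangle|^{1/2}$ is a metric on the unit sphere, it follows that $\|g'\|_a\lesssim\|g\|_a$. The triangle inequality completes the induction. ∎

Consider the joint spectral measure of $D$ and the $\lambda^{I_s}$ in the vector $k^{(d+1)/2}e_x$. Call a function on the joint spectrum *tame* if each of its moments is bounded, uniformly in $x$ and $k$.

**Lemma 4.4.** The functions $|\lambda-\mu|$, $(1+\lambda_i)/a_i$ and $a_i/(1+\lambda_i)$ are tame.

*Proof.* By Lemma 3.1 and (11), $(\mu_s-\langle\Phi(x),\alpha_s^\vee\rangle D)/\sqrt{a_s}$ is tame. Since $D\asymp k$, there is a tame $Z\ge0$ with
$$c\,a_s-Z\le\mu_s\le Ca_s+Z.$$
In the same way $\Omega/a_s$ is tame, where $\Omega$ corresponds to $I_{s+1}\subset I_s$.

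Suppose inductively that $|\lambda^{I_{s+1}}-\mu|$ is tame. Then $\lambda_s^{I_{s+1}}\ge c\,a_s-Z'$ with $Z'$ tame. Lemma 4.2 gives $a_sn_s\lesssim\Omega+Z'^2$. So $n_s$ is tame, and hence so is $|\lambda^{I_s}-\mu|$.

This proves the first assertion. The other two follow from the bounds on $\mu_s$ and from $\lambda_s\ge0$. ∎

Let $\sigma_k(\lambda)$ be either $1$ or $\prod_i\sigma(\lambda_i/\epsilon k)$. Here $\epsilon>0$ is fixed, and $\sigma$ is a smooth real function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

**Proposition 4.1.** The function $U_t\,\sigma_k(\lambda)\,e_x$ is a packet at $(tx,k)$, uniformly in $t\in T$.

*Proof.* For central $t$ we have $U_t=t$. We may therefore take $t\in K$, and decompose under $K$ alone.

Let $\chi_b(\lambda)$, with $b\in\{1,2,4,\dots\}^r$, be a smooth product partition of unity such that $1+\lambda_i\asymp b_i$ on the support of $\chi_b$. Put
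$$q_b:=\sum_\lambda\chi_b(\lambda)\sigma_k(\lambda)\frac{d_\lambda}{\mathfrak d(b)}\,p_\lambda .$$
By (5) and the identity $tp_\lambda=t^\lambda p_\lambda$,
$$t^{-1}U_t\sigma_k(\lambda)e_x=\sum_b\mathfrak d(b)\int_Kf_{b,h}\,dh,\qquad f_{b,h}:=t^{-1}ht\,q_b\,h^{-1}e_x .\tag{12}$$
We estimate $f_{b,h}$ in two ways, in terms of
$$B:=1+\max_i(a_i/b_i+b_i/a_i)+E_b(h).$$

*Localization.* Write $q_b=\int_K\kappa_b(g)\,g\,dg$. The function $\kappa_b$ is a polynomial in the $\overline{\Delta_i}$. Its coefficients have $N$-th differences in $\lambda_i$ of size $O(\mathfrak d(b)b_i^{-N})$. Summation by parts gives
$$|\kappa_b(g)|\lesssim\mathfrak d(b)\,b_1\cdots b_r\,(1+\|g\|_b)^{-N}.$$
The maximal torus of $K$ rotates the $\Delta_i$ independently. Averaging over it and applying Lemma 3.2, we get $\int|\kappa_b|(1+\|g\|_b)^N\lesssim1$.

The function $f_{b,h}$ depends only on the coset of $h$ modulo that torus, so we may assume $\Delta_i(h)\ge0$. Then
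$$\|t^{-1}ht\|_a=\|h^{-1}\|_a\le B^2,\qquad\|g\|_a\le B\|g\|_b.$$
Lemma 4.3 now gives
$$|f_{b,h}|\lesssim B^Nw_x^{-N}.\tag{13}$$

*Smallness.* We claim that
$$\|f_{b,h}\|_\infty\lesssim k^{(d+1)/2}\|q_bh^{-1}e_x\|_2\lesssim B^{-N}.\tag{14}$$
The first inequality follows from (3). If $E:=E_b(h)\le B/2$, the second follows from Lemma 4.4, because $q_bh^{-1}$ only sees the components with $1+\lambda_i\asymp b_i$.

Suppose $E>B/2$. Call the height of $\lambda-\mu$ the *depth*. Split $e_x=e'+e''$, where $e'$ has depth at most $\epsilon'E$ and $e''$ has larger depth. By Lemma 4.4, $k^{(d+1)/2}\|e''\|_2\lesssim E^{-N}$.

The operator $p_\lambda h^{-1}$ contracts the $V_\lambda$-factor against $hv_\lambda=\bigotimes_i(hv_{\omega_i})^{\otimes\lambda_i}$, and depth is additive on this tensor product. By Chebyshev's inequality for $e^{-\mathrm{depth}}$, the part of $hv_\lambda$ of depth at most $\epsilon'E$ has squared norm at most
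$$e^{\epsilon'E}\prod_i\Big(1-\tfrac12\big(1-|\Delta_i(h)|^2\big)\Big)^{\lambda_i}\lesssim e^{-cE},$$
provided $\epsilon'$ is small. This proves (14).

The geometric mean of (13) and (14), taken with suitable exponents, gives $|f_{b,h}|\lesssim B^{-N}w_x^{-N}$. By Lemma 3.2, $\sum_b\mathfrak d(b)\int B^{-N}dh\lesssim1$. So (12) is a packet at $(x,k)$. ∎

### 4.2 The proofs

*(a) implies (b).* For $x\in X$ choose $h$ with $\Phi(h^{-1}x)\in\mathfrak t_+$, and put $\varphi_t(x):=hth^{-1}x$.

This does not depend on $h$. Indeed, the commutator subgroup of $G_{\Phi(x)}$ is connected and fixes the base point of $x$. Since $\Phi(x)$ vanishes on its Lie algebra, it fixes $x$ too.

The map $\varphi_t$ has closed graph, is $G$-equivariant, and preserves each orbit. It therefore preserves the invariant measure on each orbit, and hence preserves $dV_X$.

Since $U_t$ commutes with $G$, Lemma 4.1 and Proposition 4.1 show that $U_te_x$ is a packet at $(\varphi_t(x),k)$ for every $x$. Condition (b) follows from
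$$\Pi_\lambda(\cdot,x)=k^{d+1}\int_Tt^{-\lambda}U_te_x\,dt,\qquad k=1+|\lambda|,\quad\lambda\neq0.$$

*(a) implies (c).* Let $f$ be a finite sum of isotypical vectors. Up to a constant, write $f=\sum f_k$, a smooth Littlewood–Paley decomposition for the structure circle action, with $k$ dyadic. Let $\mathcal M$ be the Hardy–Littlewood maximal operator of $(X,\delta)$. Then
$$|U_tf_k(x)|=k^{d+1}|\langle f_k,U_{t^{-1}}e_x\rangle|\lesssim(\mathcal Mf_k)(\varphi_{t^{-1}}(x)).\tag{15}$$
The map $\varphi_{t^{-1}}$ preserves volume and is independent of $k$. The Littlewood–Paley inequalities on the fibres and the Fefferman–Stein inequality [St, Ch. II] therefore give $\|U_tf\|_p\le C\|f\|_p$.

Now let $F=\sum\mathsf m(\lambda)\Pi_\lambda f$. For each $x$, the function $t\mapsto U_tF(x)$ is the image of $t\mapsto U_tf(x)$ under the multiplier $\mathsf m$. Hence
$$\|F\|_p^p\lesssim\int_T\|U_tF\|_p^p\,dt\le\|\mathsf m\|^p\int_T\|U_tf\|_p^p\,dt\lesssim\|\mathsf m\|^p\|f\|_p^p.\tag{16}$$

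*(c) implies (d).* Characteristic functions of half-spaces are uniformly bounded multipliers of $L^p(T)$. So the $S_{B_j}$ are uniformly bounded, and they converge on a dense subspace.

*Proof of Theorem 1.3.* The projector $\Pi$ is a Calderón–Zygmund operator on $(X,\delta)$, so we may assume $f\in H^p(X)$. Put $\mathcal Bf:=\sum_k\sigma_k(\lambda)f_k$, using the second choice of $\sigma_k$. We claim that the $U_t\mathcal B$ are uniformly bounded on $H^p(X)$.

Fix $\epsilon''\ll\epsilon$. Consider first the points where all coordinates $\lambda_i$ of the dominant representative of $\Phi(x)$ are at least $\epsilon''$. There (10) holds trivially and $\varphi_t$ is defined, so (15) holds for $U_t\sigma_k(\lambda)f_k$.

At all other points, the orbit of any weight in the support of $\sigma_k$ with $|\lambda|\asymp k$ lies at distance $\gtrsim k$ from $\mathbb R\Phi(x)$. By (8), $U_t\sigma_k(\lambda)f_k(x)=O(k^{-\infty})\|f\|_p$ there. This proves the claim.

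For small $\epsilon$, $\mathcal B$ is the identity on all but finitely many isotypes of the ladder. If $\mathsf m$ is supported on those weights, then $F=U_{t^{-1}}\mathcal B\,U_tF$, and (16) holds with $U_t\mathcal Bf$ in place of $U_tf$. Characteristic functions of finite arithmetic progressions are uniformly bounded multipliers. So the partial sums are uniformly bounded, and they converge by density. ∎

## 5 Proof of Theorem 1.2 (necessity)

Suppose that (a) fails. Then there is a point $m$ with $\Phi(m)\in\mathfrak t_+$ which is not fixed by $K_I$, where $I=\{i:\langle\Phi(m),\alpha_i\rangle=0\}$. Put $L:=G_{\Phi(m)}$.

### 5.1 Preliminaries

We use Fefferman's theorem [F] in the following standard form: *for $c\ne0$ and $p\neq2$, the characteristic function of $\{\eta_2\le c\eta_1^2\}$ is not a multiplier of $L^p(\mathbb R^2)$.* The proof for the disc applies, since it only needs the boundary normals to fill an arc.

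**Lemma 5.1.** Let $H$ be a proper closed subgroup of a compact connected semisimple group $K$. Then the isotypical projectors $P_\mu$ are not uniformly bounded on $C(K/H)$.

*Proof.* Functions pull back isometrically when $H$ is enlarged. So we may assume that $H$ has maximal dimension among the proper closed subgroups containing it.

Suppose first that $H^0$ is normal. Then $K/H$ is the quotient of a nontrivial semisimple group by a finite subgroup, so the multiplicities $\dim V_\mu^H$ are unbounded. By (7), $\|P_\mu\|\ge\dim V_\mu^H/|W|$.

Otherwise the normalizer of $H^0$ has the same dimension as $H$. So $H^0$ fixes no nonzero vector of $\mathfrak h^\perp$.

Take a nonconstant highest weight function $u$ on $K/H$, of weight $\mu$. Normalize it so that $\max|u|=1=u(z)$, and take $z$ as the base point. At every point where $|u|=1$ we have $\hat\xi u=\langle\mu,\xi\rangle u$ for all $\xi\in\mathfrak k$. Indeed, raising operators kill $u$, and $d|u|^2=0$ at such a point. In particular $\mu\in\mathfrak h^\perp$.

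Let $\mathcal Y$ be the compact real algebraic set of points $y$ such that $|u|=1$ on $H^0y$. For $y\in\mathcal Y$ and $h\in H^0$ we have $u(hy)=u(y)$, because $\mu\in\mathfrak h^\perp$. Differentiate this identity along a smooth arc in $\mathcal Y$ whose tangent is generated by $\xi$. We get $\langle\mu,\mathrm{Ad}_h\xi\rangle=\langle\mu,\xi\rangle$, and averaging over $H^0$ gives $\langle\mu,\xi\rangle=0$. Thus $u(\mathcal Y)$ is finite.

Choose a polynomial $Q$ vanishing on $u(\mathcal Y)$, with $Q(0)=1$, and put
$$F_n:=\int_{H^0}h\cdot\big(u^nQ(u)\big)\,dh.$$
Then $P_{n\mu}F_n(z)=1$. On the other hand, the continuous majorants $\int_{H^0}|u^nQ(u)|(hy)\,dh$ decrease to $0$ at every $y$. For $y\notin\mathcal Y$ this holds because $|u(hy)|<1$ for almost all $h$, by analyticity. By Dini's theorem, $\|F_n\|_\infty\to0$. ∎

We also need some facts from invariant theory. Suppose that $\tau:=\Phi(m)$ is rational, and let $P=L_{\mathbb C}N$ be the corresponding standard parabolic subgroup. For a highest weight section $s\in H(X)_l$ of weight $l\tau$, put $M_s:=\{s\ne0\}$. The Kempf–Ness theorem ([GS1], [Sj]), applied to the product of $M$ with the orbit of $-\tau$, gives the following.

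- Some such $s$ does not vanish at $m$.
- Each $m'\in\Phi^{-1}(\tau)\cap M_s$ has a closed $P$-orbit in $M_s$, with stabilizer $(L_{m'})_{\mathbb C}$.
- Two such points in one $P$-orbit lie in one $L$-orbit.

By the local structure theorem [BLV], $M_s\cong N\times Y$, where $Y=M_s/N$ is an affine $L_{\mathbb C}$-variety.

### 5.2 The proof

*Condition (b) fails.* We first arrange that $\tau=\Phi(m)$ is rational. Let $\mathfrak z$ be the centre of $\mathfrak l$. By the local normal form [GS4], every nearby point of the affine space $\Phi(m)+(\mathfrak z\cap\mathfrak l_m^\perp)$ is the image of a point with the same stabilizer as $m$. This affine space is defined over $\mathbb Q$, since $\Phi(m)|_{\mathfrak l_m}$ is the differential of a character. So we may move $m$ as required.

Choose $s$ and $Y$ as above. The closed orbit of $m$ in $Y$ is disjoint from the fixed locus $Y^{K_I}$. So some $F_0\in\mathbb C[Y]^L$ vanishes on $Y^{K_I}$ but not at $m$. Replace $s$ by $F_0s^j$ with $j$ large, and normalize it so that $\max|s|=1$.

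By (1), the set $\Sigma=\{|s|=1\}\subset M$ lies in $\Phi^{-1}(\tau)$. By construction, it contains no $K_I$-fixed point. Generators of $\mathbb C[Y]^L$ separate the $L$-orbits in $\Sigma$. Taking a point of maximal norm in the image of $\Sigma$ under these generators, we find $q\in\mathbb C[Y]^L$ equal to $1$ on one orbit $Lm_1\subseteq\Sigma$, with $|q|<1$ on the rest of $\Sigma$.

Let $Z$ be the connected centre of $L$, and write $Z\backslash Lm_1=K_I/H$. The subgroup $H$ is proper. Otherwise $K_I$ would act on $Lm_1$ through an abelian group, hence trivially.

Every $K_I$-finite function $F$ on $K_I/H$ extends to an element of $\mathbb C[Y]^Z$, because the orbit is closed. Given $n$, the product $Fq^ns^j$ is a holomorphic section for large $j$. It is $N$-invariant, and its $Z$-weight is $jl\tau$. Hence
$$\Pi_{jl\tau+\mu}(Fq^ns^j)=(P_\mu F)\,q^ns^j.$$
Take sup norms, let $j\to\infty$, and then let $n\to\infty$. We obtain $\|P_\mu F\|_\infty\le\sup_\lambda\mathcal L(\lambda)\,\|F\|_\infty$ on $K_I/H$. By Lemma 5.1 the supremum is infinite.

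*Condition (d) fails.* Suppose that (d) holds. For $i\in I$, let $S_{i,l}$ be the projector of $H(X)_l$ onto the isotypes with $\lambda_i\le\sqrt l$. It is the restriction of the projector of a box, and these boxes can be taken exhausting as $l\to\infty$. By the Banach–Steinhaus theorem, the $S_{i,l}$ are uniformly bounded in $L^p$.

Let $\mathfrak h\subset\mathfrak k_I$ be the stabilizer algebra of $m$, and $\mathfrak p\ne0$ its orthocomplement. Fix $x$ over $m$. For $F\in C_c^\infty(\mathfrak p)$ put
$$u_l:=\frac{\Pi_l(\cdot,x)}{\Pi_l(x,x)^{1/2}},\qquad f_l:=\int_{\mathfrak p}F(Y)\,\exp(Y/\sqrt l)\,u_l\,dY.$$

The $l$-th Fourier component of a packet at $(x,l)$ is $O\big(l^{-1}(1+\sqrt l\operatorname{dist}_M(\cdot,m))^{-N}\big)$. This has two consequences.

- By Schur's test, $\|f_l\|_p\le Cl^{d/2-d/p}\|F\|_p$ for large $l$, with $C$ independent of $F$.
- By Lemma 3.1, a product of $n$ operators $\hat\xi-l\Phi_\xi(x)$ sends $u_l$ to a vector of norm $O(l^{n/2})$.

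Write $e^{-|Y_M(m)|^2/2}=\int_{\mathfrak p}e^{i\langle\xi,Y\rangle}\gamma(\xi)\,d\xi$ for $Y\in\mathfrak k_I$, where $\gamma$ is a Gaussian. Put $\hat F(\xi)=\int F(Y)e^{i\langle\xi,Y\rangle}dY$. Since $\Phi(m)$ vanishes on $\mathfrak k_I$, the limit (4) gives
$$\langle\exp(Y/\sqrt l)f_l,f_l\rangle\longrightarrow\int_{\mathfrak p}e^{i\langle\xi,Y\rangle}|\hat F|^2\gamma\,d\xi\qquad(Y\in\mathfrak k_I).\tag{17}$$
All derivatives in $Y$ are bounded, so they converge too.

Let $\kappa(\xi)$ be the dominant representative of the $K_I$-orbit of $\xi$. Let $P$ be an invariant polynomial on $\mathfrak k_I$, homogeneous of degree $n$. Its symmetrization acts on the type of highest weight $\eta$ by $P(\eta)+O((1+|\eta|)^{n-1})$. Apply $P(-i\partial_Y)$ to (17) at $Y=0$, and use the method of moments on the Weyl-symmetrized measures. We find that the spectral measure of $(\lambda^I_i/\sqrt l)_{i\in I}$ in $f_l$ converges weakly to $\kappa_*(|\hat F|^2\gamma\,d\xi)$.

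We may replace $\lambda^I$ by $\lambda$ in this statement. Indeed, in the vector $u_l$ we have $\lambda^I=l\Phi(m)+O(\sqrt l)$ in probability, so $\lambda_j^I\gtrsim l$ for $j\notin I$ with probability tending to one. The operator $\Omega$ for $I\subset\{1,\dots,r\}$ has mean $O(l)$. By Lemma 4.2, $\lambda-\lambda^I$ is bounded in probability. The same holds in $f_l$, since these operators commute with $K_I$.

Let $f_l'$ be built from a second function $F'$. The set $\{\kappa_i=1\}$ is null by homogeneity, so polarization gives
$$\langle S_{i,l}f_l,f'_l\rangle\longrightarrow\int_{\kappa_i\le1}\hat F\,\overline{\hat F'}\,\gamma\,d\xi.$$
The left hand side is $\lesssim\|F\|_p\|F'\|_{p'}$. Thus $\gamma\,\mathbf 1_{\{\kappa_i\le1\}}$ is a multiplier of $L^p(\mathfrak p)$ for each $i\in I$.

The function $\kappa_i|_{\mathfrak p}$ is nonnegative, semialgebraic and homogeneous of degree one, so it is smooth on a dense open cone. Suppose its level set had nonzero second fundamental form at a smooth point. Parabolic rescaling at that point would make the characteristic function of $\{\eta_2\le c\eta_1^2\}$ a multiplier, contrary to Fefferman's theorem. Hence $\kappa$ is linear on some open convex cone of $\mathfrak p$.

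Since $\kappa$ preserves norms, for $\xi,\eta$ in that cone we get
$$\langle\xi,\eta\rangle=\langle\kappa(\xi),\kappa(\eta)\rangle=\max_{g\in K_I}\langle\mathrm{Ad}_g\xi,\eta\rangle.$$
Differentiating at $g=1$ gives $[\xi,\eta]=0$, so $\mathfrak p$ is abelian. Since $[\mathfrak h,\mathfrak p]\subseteq\mathfrak p$, it is a nonzero abelian ideal of the semisimple algebra $\mathfrak k_I$. This contradiction completes the proof of Theorem 1.2. ∎

## 6 Proof of Theorem 1.4

Suppose first that $\Phi(M)$ lies in the cone over one orbit. Then the image of $d_m\Phi$ is contained in $\mathbb R\Phi(m)+[\mathfrak g,\Phi(m)]$. This space is orthogonal to the commutator algebra of $\mathfrak g_{\Phi(m)}$, so (a) holds. By (1), all the highest weights lie on one ray, where $S_R$ agrees with the projector of a half-space. Theorem 1.2 gives convergence.

Conversely, suppose that $\Phi(M)$ lies in no such cone, and that $\|S_R\|_{H^p\to H^p}\le C$ for all $R$. The set $\Phi(M)\cap\mathfrak t_+$ is the closure of the points $\lambda/l$ with $V_\lambda\subset H(X)_l$ ([GS1], [N]). So there are highest weight vectors $f_1,f_2$ with linearly independent weights $\nu_1,\nu_2$.

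For $n\in\mathbb N^2$, the product $f^n=f_1^{n_1}f_2^{n_2}$ is a highest weight vector. Thus $S_R$ keeps or kills it according to the value of
$$Q(n):=|n_1\nu_1+n_2\nu_2+\rho|^2.$$
Fix an integer $N$, and let the integer $k$ tend to infinity. Put $q=(k/N)^{1/3}$ and $w=\lceil k^{2/5}\rceil$. We shall choose $n\in[k,2k]^2\cap\mathbb Z^2$ with two properties.

**Step 6.1 (concentration).** The function $\Psi(n)=\log\int_X|f^n|^p$ is convex on $[0,\infty)^2$ and is $O(1+|n|)$. So it is uniformly Lipschitz on $[k/2,3k]^2$.

Its second differences of step $4w$ in the coordinate directions are nonnegative. By telescoping, their average over $[k,2k]^2$ is $O(w^2/k)$. Hence they are $o(1)$ for all but $o(k^2)$ values of $n$.

For such $n$, consider the probability measure proportional to $|f^n|^pdV_X$. Write $\log|f_j|=\log s_j+Y_j$, where $Y_j$ has mean zero. The second differences equal
$$\log\mathbb E\,e^{4pwY_j}+\log\mathbb E\,e^{-4pwY_j},$$
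and both terms are nonnegative. Hence $\mathbb E\cosh(4pwY_j)\to1$.

The torus $T$ rotates $f_1$ and $f_2$ independently. Averaging over it, we obtain
$$\frac{\|f^nP(f_1/s_1,f_2/s_2)\|_p^p}{\|f^n\|_p^p}=\|P\|^p_{L^p(\mathbb T^2)}+o(1).\tag{18}$$
This is uniform over Laurent polynomials $P$ with exponents of size at most $w$ and with coefficients bounded in $\ell^1$.

**Step 6.2 (the lattice).** Let $\mathbf t,\mathbf n$ be the unit tangent and outer normal to the level curve of $Q$ at $n$. Put
$$\eta(v):=\big(\langle v,\mathbf t\rangle/q,\ q\langle v,\mathbf n\rangle\big).$$
Then $\eta(\mathbb Z^2)$ is a unimodular lattice. For bounded $\eta=\eta(v)$,
$$Q(n+v)-Q(n)=q^2\big(c_1N\eta_2+c_2\eta_1^2+o(1)\big),\qquad c_1,c_2\asymp1.\tag{19}$$

Suppose that $v\neq0$ and $|\eta(v)|\le\epsilon$. Then $|v|\le2\epsilon q$ and $|\langle\nabla Q(n),v\rangle|\lesssim\epsilon k/q$. For a given $v$, this confines $n$ to a strip containing $O(\epsilon k^2/(q|v|))$ lattice points. Summing over $v$ gives $O(\epsilon^2k^2)$ values of $n$.

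For a small $\epsilon$ independent of $N$, we can therefore choose $n$ as in Step 6.1 so that $\eta(\mathbb Z^2)$ has no nonzero vector shorter than $\epsilon$.

**Step 6.3 (the limit).** By Mahler's criterion, along a subsequence these lattices converge to a lattice $\Gamma_N$, and $c_1,c_2$ converge as well. Choose $c\in(0,1)$ so that the parabola $c_1N\eta_2+c_2\eta_1^2=c$ misses $\Gamma_N$.

Apply (18) and (19) with $R^2=Q(n)+cq^2$, noting that $q=o(w)$. We find that the characteristic function of $\{c_1N\eta_2+c_2\eta_1^2\le c\}$ is an $L^p$ multiplier of norm at most $C$ for trigonometric polynomials with frequencies in $\Gamma_N$.

Now divide the frequencies by $N$ and let $N\to\infty$. The lattices $\Gamma_N$ stay in a compact set. Passing to the limit in Riemann sums along a subsequence, as in de Leeuw's theorem [dL], shows that the characteristic function of $\{c_1\eta_2+c_2\eta_1^2\le0\}$ is a multiplier of $L^p(\mathbb R^2)$. This contradicts Fefferman's theorem.

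So the $S_R$ are not uniformly bounded. By the Banach–Steinhaus theorem, $S_Rf$ diverges for some $f\in H^p(X)$. ∎

## References

[BSZ] P. Bleher, B. Shiffman, S. Zelditch, *Universality and scaling of correlations between zeros on complex manifolds*, Invent. Math. **142** (2000).

[BS] L. Boutet de Monvel, J. Sjöstrand, *Sur la singularité des noyaux de Bergman et de Szegő*, Astérisque **34–35** (1976).

[BLV] M. Brion, D. Luna, Th. Vust, *Espaces homogènes sphériques*, Invent. Math. **84** (1986).

[CW] R. Coifman, G. Weiss, *Transference methods in analysis*, CBMS **31**, AMS, 1977.

[dL] K. de Leeuw, *On $L_p$ multipliers*, Ann. of Math. **81** (1965).

[F] C. Fefferman, *The multiplier problem for the ball*, Ann. of Math. **94** (1971).

[G] A. Galasso, *Scaling limits for equivariant Szegő kernels near a singular point of the moment map and applications to Kähler reduction*, arXiv:2611.30311.

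[GP] A. Galasso, R. Paoletti, *Equivariant asymptotics of Szegő kernels under Hamiltonian $U(2)$ actions*, arXiv:1802.05644.

[GS1] V. Guillemin, S. Sternberg, *Geometric quantization and multiplicities of group representations*, Invent. Math. **67** (1982).

[GS2] V. Guillemin, S. Sternberg, *Homogeneous quantization and multiplicities of group representations*, J. Funct. Anal. **47** (1982).

[GS3] V. Guillemin, S. Sternberg, *The Gelfand–Cetlin system and quantization of the complex flag manifolds*, J. Funct. Anal. **52** (1983).

[GS4] V. Guillemin, S. Sternberg, *Symplectic techniques in physics*, Cambridge University Press, 1984.

[KST] C. Kenig, R. Stanton, P. Tomas, *Divergence of eigenfunction expansions*, J. Funct. Anal. **46** (1982).

[Ke] M. Keyl, *Quantum state estimation and large deviations*, Rev. Math. Phys. **18** (2006).

[MZ] X. Ma, W. Zhang, *Bergman kernels and symplectic reduction*, Astérisque **318** (2008).

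[N] L. Ness, *A stratification of the null cone via the moment map*, with an appendix by D. Mumford, Amer. J. Math. **106** (1984).

[P1] R. Paoletti, *Asymptotics of Szegő kernels under Hamiltonian torus actions*, Israel J. Math. **191** (2012).

[P2] R. Paoletti, *Szegő kernel equivariant asymptotics under Hamiltonian Lie group actions*, arXiv:2104.01801.

[Pe] A. Perelomov, *Generalized coherent states and their applications*, Springer, 1986.

[Sj] R. Sjamaar, *Holomorphic slices, symplectic reduction and multiplicities of representations*, Ann. of Math. **141** (1995).

[Sm] H. Smith, *A Hardy space for Fourier integral operators*, J. Geom. Anal. **8** (1998).

[ST] R. Stanton, P. Tomas, *Polyhedral summability of Fourier series on compact Lie groups*, Amer. J. Math. **100** (1978).

[St] E. M. Stein, *Harmonic analysis*, Princeton University Press, 1993.
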